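# Minimal Hypersurfaces with Catenoid Ends and Large Total Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the conjugate surface construction to minimal hypersurfaces of $\mathbb R^{m+1}$ with $O(m-1)$ symmetry, $m\ge3$. It shows that the Jorge–Meeks $n$-oids with $n\geq4$ have no direct counterparts in these dimensions. From this we deduce that the $m$-sphere minus four points has complete minimal immersions with embedded catenoid ends and every sufficiently large total curvature. For $m\le6$ their Morse indices are unbounded. Thus, unlike in $\mathbb R^3$, topology bounds neither total curvature nor index.

## 1. Introduction

For a minimal hypersurface $M$ of $\mathbb R^{m+1}$, let $T(M)=\int_M|A|^m$ be the total curvature, and let $\tau_m$ be its value for the catenoid. Jorge and Meeks [JM] showed that a complete minimal surface in $\mathbb R^3$ of finite total curvature, with genus $g$ and $n$ embedded ends, satisfies
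$$T(M)=(g+n-1)\,\tau_2 .$$
Its Morse index is therefore bounded by its topology as well [Ty1]. They also found the $n$-oids, which are spheres with $n$ catenoid ends arranged symmetrically in a plane. Berglund and Rossman [BR] added a handle to these by the conjugate Plateau construction. Cosín and Ros [CR] and Mazet [Ma] used the same construction to prescribe the fluxes of the ends. In particular, every convex polygon is the flux polygon of a surface of genus zero. For fluxes that are not coplanar, see [KUY].

When $m\ge3$ there is no Weierstrass representation. Fakhi and Pacard [FP] and Coutant [Co] obtained examples of finite total curvature by gluing catenoids. The index is bounded *below* in terms of topology ([Li], [CG], [LiJ]). We are concerned with the opposite inequality: does any upper bound of Jorge–Meeks type survive? For closed hypersurfaces of four-spheres, unbounded index with fixed topology does occur ([Hs], [Ca], [CSW]). We know of no earlier examples of this kind with finite total curvature in Euclidean space.

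Our technique starts from the flux forms of an $O(m-1)$-invariant hypersurface. Their potentials map its two-dimensional profile onto a polygon with half-strips attached. There the minimal surface equation acquires a term which vanishes for $m=2$, and which for $m\geq 3$ rules out the square. On the other hand, there is a curve of four-ended hypersurfaces whose flux polygons are thin rectangles. This curve cannot reach the square, and a parity argument shows that it cannot be continued with bounded total curvature.

Our main results hold for every $m\ge3$. The $n$-oids of $\mathbb R^{m+1}$ are defined in Section 2.1.

1) For every $\tau>3\tau_m$ there is a complete minimal immersion of $S^m$ minus four points into $\mathbb R^{m+1}$, with four embedded catenoid ends and total curvature $\tau$. If $m\le6$, the Morse indices of these hypersurfaces tend to infinity with $\tau$ (Theorem 5.1).

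2) The flux polygon of an $n$-oid in $\mathbb R^{m+1}$ has inradius smaller than its longest side, and it is not regular if $n\ge4$ (Theorem 3.1).

The hypersurfaces in 1) are Alexandrov embedded, but their ends cross one another, as those of the classical $n$-oids do. In $\mathbb R^3$ every surface of this type has total curvature exactly $3\tau_2$.

Several ingredients have precedents. The local change of variables in Section 3 is a weighted Calabi correspondence of the kind studied in [MM]. The initial curve is a symmetric case of the construction in [FP], for which we also need uniqueness. The blow-up analysis is in the spirit of [CKM] and [BS], and the parity argument is in the spirit of White's degree theory [Wh].

## 2. Tools

From now on $m\ge3$. We write $N$ for the unit normal, $H$ for the mean curvature, $J=\Delta+|A|^2$ for the Jacobi operator, and $\omega_m$ for the volume of the unit $m$-ball.

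### 2.1 Catenoid Ends and $n$-oids

An end is *regular with axis $\nu$* if it is the graph, over the exterior of a ball in $\nu^\perp$, of a function
$$f(z)=h-a|z|^{2-m}+O(|z|^{1-m}),$$
with the corresponding estimates on derivatives. It is a *catenoid end* if $a\ne0$. In that case we orient $\nu$ so that $a>0$. The flux of the end, which is the integral of the outward conormal over a sphere surrounding it, is then $F\nu$ with $F>0$.

**Theorem 2.1** ([An], [Sc], [Ty2]). *Let $M$ be a complete connected two-sided minimally immersed hypersurface of $\mathbb R^{m+1}$. Suppose that $T(M)<\infty$, or that $m\le6$ and $M$ has finite index and Euclidean volume growth. Then $M$ is proper and has finitely many ends, all regular. If it has one end it is a hyperplane, and if it has two it is a catenoid.*

Write points as $X=(x,y)\in\mathbb R^2\times\mathbb R^{m-1}$, and let $O(m-1)$ act on $y$. Remove $n\geq 3$ points of the circle $\{y=0\}$ from the unit sphere $S^m$. An equivariant immersion of what remains is described by its *profile* $S$. This is a disc with $n$ boundary punctures, immersed in the half-space with coordinates $x$ and $u=|y|\ge0$. We have $u=0$ exactly on $\partial S$.

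**Definition 2.1.** An *$n$-oid* is such an immersion which is complete and minimal, has catenoid ends, and satisfies the following conditions.

(i) The normal $(N_1,N_2,N_3)$ of $S$ can be chosen with $N_3>0$ in the interior of $S$.

(ii) Orient $S$ by its projection to the $x$-plane. Then the axes $\nu_1,\dots,\nu_n\in\mathbb R^2$, taken in their order along $\partial S$, are distinct and go once counterclockwise around the unit circle.

For $m=2$ the Jorge–Meeks surfaces have these properties. The fluxes $F_j\nu_j$ sum to zero. After rotation by $\pi/2$ they are therefore the consecutive sides of a convex polygon, the *flux polygon*.

Condition (i) says that the Jacobi field $\langle N,\partial_{y_1}\rangle$ is positive where $y_1>0$. By the Hopf lemma it then vanishes to exactly first order along $y_1=0$. Also by (i), the region $\{|y|\le u\}$ under the profile is an immersed manifold bounded by the hypersurface. So an $n$-oid is Alexandrov embedded.

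### 2.2 Monotonicity and the Maximum Principle

In this subsection $\Sigma$ is a properly immersed minimal hypersurface with compact boundary. Coordinate functions are harmonic on $\Sigma$, and $|X-Y|^{2-m}$ is superharmonic for each fixed $Y$.

**Lemma 2.1.** *Suppose $\Sigma$ has $k\ge0$ ends, all regular, and let $D=\operatorname{dist}(Y,\partial\Sigma)$. Then for every $t>0$,*
$$t^{-m}|\Sigma\cap B(Y,t)|\le k\omega_m+\frac{|\partial\Sigma|}{(m-1)\max(t,D)^{m-1}} .$$

**Proof.** The first variation formula for $X-Y$ shows that the derivative of the left side is at least $-t^{-m}|\partial\Sigma\cap B(Y,t)|$. Integrate from $t$ to $\infty$. $\square$

We will use two consequences repeatedly. Suppose $|\partial\Sigma|=O(r^{m-1})$. If $\Sigma$ is compact, it lies within distance $O(r)$ of $\partial\Sigma$. If $\Sigma$ has one end, every ball in which its area ratio is at least $3/2$ is centered within $O(r)$ of $\partial\Sigma$.

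**Lemma 2.2.** *For each $\delta\in(0,\frac12)$ there is $\eta\in(0,1)$ with the following property. Let $d$ be the distance to a set of one or two points, let $\theta=1-|\langle N,\nu\rangle|$ for a unit vector $\nu$, and let $0<a<c\le\infty$. Suppose that on $\{\eta a\le d\le c/\eta\}$ the hypersurface $\Sigma$ has no boundary and $d|A|\le\eta$. Suppose that $\theta\le\delta/2$ on $\{d=c\}$, or that $\theta\to0$ at infinity if $c=\infty$. Then $\theta\le\delta$ on $\{a\le d\le c\}$.*

**Proof.** Take counterexamples with $\eta\to0$. Among the points of $\{a\le d\le c\}$ with $\theta\ge\delta$, choose one maximizing $d$, and scale so that $d=1$ there. The sheet through this point converges, away from at most two points, to a hyperplane on which $\theta\ge\delta$.

If $c$ stays bounded, this contradicts the hypothesis on $\{d=c\}$. So we may assume $c\to\infty$. On $\{1<d<c\}$ we have $\theta<\delta$ and $\Delta\theta=|A|^2(1-\theta)\ge0$. Hence
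$$\theta\le\delta/2+\delta\sum_Y|X-Y|^{2-m}$$
there, where $Y$ runs over the given points. This fails at distant points of the hyperplane. $\square$

**Lemma 2.3.** 1) *For each $\Lambda$ there is $K$ with the following property. Let $\Sigma$ be connected with exactly one end, regular with axis $\nu$. Suppose $\emptyset\ne\partial\Sigma\subset B(0,R)$ and $|\partial\Sigma|\le\Lambda R^{m-1}$. Then the part of $\Sigma$ over $\{|z|\ge KR\}\subset\nu^\perp$ is a graph of slope at most $1$, and the rest lies in $B(0,2KR)$.*

2) *If a minimal graph $f$ over $\{|z|\ge R\}$ has slope at most $1$ and limit $h$ at infinity, then*
$$|D^j(f-h)|\le C_jR^{m-1}|z|^{2-m-j}\qquad\text{for }|z|\ge2R.\tag{2.1}$$

**Proof.** By Lemma 2.1 and Allard's theorem [Al], $|X||A|$ is small where $|X|/R$ is large. By Lemma 2.2, so is $\theta$. Hence any limit of hypersurfaces $\Sigma/t$ with $t/R\to\infty$ is a union of hyperplanes perpendicular to $\nu$. There is only one, by Lemma 2.1, and it passes through $0$ because $\Sigma$ is connected. This gives 1).

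For 2), let $D$ be the maximum of $|f-h|$ on $|z|=R$. The boundary of the graph lies within $4R$ of one of its points $Y$. Comparison with $|X-Y|^{2-m}$ gives
$$|f-h|\le D\Big(\frac{4R}{|z|-R}\Big)^{m-2}.$$
At $|z|=9R$ this and the slope bound give $D-8R\le D/2$. So $D\le16R$, and (2.1) follows from interior estimates. $\square$

### 2.3 Jacobi Fields

**Lemma 2.4.** *Consider a catenoid centered at $0$ with axis $\nu$. A Jacobi field which is $O(|X|)$, and is even under $z\mapsto-z$ on $\nu^\perp$, is a linear combination of $\langle N,\nu\rangle$ and $\langle N,X\rangle$.*

**Proof.** Expand in spherical harmonics. Only even degrees occur, and the two given fields span the solutions of degree $0$. A coefficient of degree $l\ge2$ cannot grow like $|z|^l$, so it is $O(|z|^{2-m-l})$ at both ends. Translations perpendicular to $\nu$ give a positive solution of the radial equation of degree $1$, comparable to $|z|^{1-m}$. The quotient of the two tends to zero at both ends, so it vanishes by the maximum principle. $\square$

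Let $M$ be complete with regular ends. Let $\mathcal X$ be the weighted $C^{2,1/2}$ space of functions decaying like $|X|^{-1/2}$, and let $\mathcal Y$ be the weighted $C^{0,1/2}$ space of functions decaying like $|X|^{-5/2}$. Since $0<\frac12<m-2$, the Laplacian is an isomorphism $\mathcal X\to\mathcal Y$ (see [Ba], [LP]).

As $|A|=O(|X|^{-m})$, the operator $J:\mathcal X\to\mathcal Y$ is Fredholm of index zero. Its kernel consists of functions which are $O(|X|^{2-m})$. By Green's formula, its range is the $L^2$-orthogonal complement of that kernel. The same holds for functions invariant under a compact group of symmetries.

## 3. A Conjugate Construction for $n$-oids

**Theorem 3.1.** *Let $m\ge3$, and let $P$ be the flux polygon of an $n$-oid in $\mathbb R^{m+1}$.*

1) *The inradius of $P$ is smaller than its longest side.*

2) *If $n\ge4$, then $P$ is not regular.*

**Proof.** We first convert the profile into a positive function $w$ on a planar domain determined by $P$. We then use two barriers: one bounds $w$ near the sides of $P$, and the other forces $w$ to vanish at the center.

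*The conjugate function.* Put $\alpha=m-2$ and $\beta=\alpha/(\alpha+1)\ge\frac12$. The interior of $S$ is locally a graph $u(x)$. With $W=\sqrt{1+|\nabla u|^2}$, minimality reads
$$\operatorname{div}\frac{\nabla u}{W}=\frac{\alpha}{uW}.\tag{3.1}$$
Conservation of flux in the two horizontal directions says that the forms
$$d\xi_a=u^\alpha\,\frac{dx_a+u_a\,du}{W}=u^\alpha(N_3\,dx_a-N_a\,du),\qquad a=1,2,$$
are closed. They define a map $\xi:S\to\mathbb R^2$. This map is constant on each boundary arc and is an orientation-preserving local diffeomorphism in the interior.

Let $w=u^{\alpha+1}/(\alpha+1)$, regarded locally as a function of $\xi$. We have $dw=\sum_a(u_a/W)\,d\xi_a$. Thus $\nabla_\xi w=\nabla_xu/W$, so that $|\nabla w|<1$ and $W^{-2}=1-|\nabla w|^2$. Substituting $\partial\xi_b/\partial x_a=u^\alpha(\delta_{ab}+u_au_b)/W$ in (3.1) gives
$$Lw=\frac\beta w,\qquad L=\sum_{a,b}(\delta_{ab}+W^2w_aw_b)\,\partial_a\partial_b.\tag{3.2}$$
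For $\beta=0$ this is the maximal surface equation.

*Claim:* After translating and scaling $P$, the map $\xi$ is a diffeomorphism from the interior of $S$ onto a domain $\Omega$. This domain is the interior of the union of $P$ with the perpendicular half-strips erected outward on its sides. The boundary arcs of $S$ go to the vertices of $P$.

*Proof of claim:* Rotate so that a given end has axis $(1,0)$. Its profile is a graph $x_1=f(x_2,u)$ with $f_u>0$. With $V=\sqrt{1+|\nabla f|^2}$,
$$d\xi_1=\frac{u^\alpha(du+f_u\,df)}{V},\qquad d\xi_2=\frac{u^\alpha(f_u\,dx_2-f_{x_2}\,du)}{V} .$$
On a large semicircle $(x_2,u)=R(\cos\phi,\sin\phi)$ we find
$$d\xi_2=-(1+o(1))(m-2)a\sin^\alpha\!\phi\,d\phi .$$
So $\xi_2$ is strictly increasing in $x_2$ along the semicircle, and its total change is $F/|S^{m-2}|$.

Since $|\nabla f|^2=O(R^{2-2m})$, the total change of $\xi_1$ tends to zero. It is independent of $R$, so it is zero. Normalize $\xi_1=0$ at both endpoints. Then $\xi_1=(1+o(1))w$ on the semicircle. To see this, integrate vertically from $u=0$ where $|x_2|\ge R/2$, and then along the rest of the semicircle.

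Thus the image of the semicircle is a graph over the corresponding side of $P$, lying in the outward half-strip. Over each interior point of the side it tends to infinity with $R$. Cut off all the ends in this way. By (ii), the boundary of the remaining disc is mapped once around a Jordan curve. An orientation-preserving local diffeomorphism with these boundary values covers the inside of the curve exactly once and misses the outside. Being open, it also misses the curve. Letting $R\to\infty$ proves the claim.

So $w$ is a positive solution of (3.2) on $\Omega$, with $|\nabla w|<1$, which tends to zero at the vertices.

*The first barrier.* We have $L(w^2)=2\beta+2W^2|\nabla w|^2$ and $L|\xi|^2=4+2W^2|\nabla w|^2$. Hence
$$L\big(w^2-\tfrac14|\xi|^2\big)=2\beta-1+\tfrac32W^2|\nabla w|^2\ge0.\tag{3.3}$$
Let $\ell$ be the longest side of $P$. Then $w\le\ell/2$ on $\partial P$, and so on $P$ by (3.2). Apply (3.3) on an inscribed disc of radius $R$, centered at $0$. This gives $0<w(0)^2\le(\ell^2-R^2)/4$, which proves 1).

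*The second barrier.* Suppose $P$ is regular with $n\ge4$, center $0$ and inradius $1$. Choose coordinates in which a given side is $\{\xi_1=1,\ |\xi_2|\le b\}$, where $b=\tan(\pi/n)\le1$. Put $t=\xi_1-1$ and $s=\xi_2$. Let $D$ be the convex set formed by the half-strip on this side together with $P\cap\{|s|\le b\}$. The gradient bound gives
$$w^2\le t^2+(b-|s|)^2\quad\text{on }D.\tag{3.4}$$
The boundary of $D$ consists of two rays with $|s|=b$, and a compact part of $\partial P$ on which $t<-1$ and $w\le b\le1$.

For a function $v=\sqrt{t^2+h(s)^2}$ with $h>0$ and $|h'|<1$, direct differentiation gives $1-|\nabla v|^2=h^2(1-h'^2)/v^2$ and
$$v\Big(\Delta v+\frac{D^2v(\nabla v,\nabla v)}{1-|\nabla v|^2}\Big)=1+\frac{hh''}{1-h'^2}.$$
For $h_\lambda(s)=(\lambda^2-s^2)/(2\lambda)$ the right side is $\frac12$. So for $\lambda>1$ the functions
$$v_\lambda=\sqrt{(t+\eta)^2+h_\lambda(s)^2}$$
solve (3.2) on $D$ with $\frac12$ in place of $\beta$. The function $w$ is a subsolution of that equation.

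Fix $\lambda_1>1$ and take $\eta>0$ small. For $\lambda\ge\lambda_1$ we have $h_\lambda\ge h_{\lambda_1}(1)>0$ on $D$. Using (3.4), we find that $v_\lambda>w$ on $\partial D$, and that $\liminf(v_\lambda-w)\ge\eta$ as $t\to\infty$, uniformly in $\lambda$. Also $v_\lambda>w$ on all of $D$ for large $\lambda$. As $\lambda$ decreases to $\lambda_1$, the strong maximum principle excludes a first contact. Letting $\eta\to0$ and then $\lambda_1\to1$, we obtain
$$w^2\le t^2+\tfrac14(1-s^2)^2\quad\text{on }D.$$

The arc $\xi=(\cos\phi,\sin\phi)$, $|\phi|\le\pi/n$, lies in $D$. On it, with $c=\cos\phi\in[1/\sqrt2,1]$,
$$w^2\le(1-c)^2+\tfrac14c^4\le\tfrac14 .$$
The last inequality holds at both endpoints of the interval, and so throughout by convexity. Applying this to every side gives $w^2\le\frac14$ on the unit circle. Then (3.3) gives $w(0)=0$, a contradiction. $\square$

## 4. Adding Two Ends to the Catenoid

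Let $G$ be generated by $O(m-1)$ and the reflections reversing the basis vectors $e_1,e_2$ of $\mathbb R^2$. All functions in this section and the next are $G$-invariant unless stated otherwise.

Let $\mathcal H$ be the set of $G$-equivariant immersions of $S^m\setminus\{\pm e_1,\pm e_2\}$, up to equivariant reparametrization, with the following properties. They are minimal outside a compact set, and the end at $\pm e_j$ is regular with axis parallel to $e_j$. The central orbit $o=\{x=0\}$ is mapped to a sphere of radius $1$; this fixes the scale.

Let $\mathcal M\subset\mathcal H$ consist of the 4-oids whose flux at $\pm e_j$ is $\pm F_je_j$, with $0<F_2<F_1$. Their flux polygons are rectangles.

We say that $M_i\to M$ in $\mathcal H$ if two conditions hold. Suitable parametrizations converge smoothly on compact sets. Outside a fixed compact set, the $M_i$ consist of four minimal graphs of slope at most $1$. By (2.1), the asymptotic hyperplanes and the total curvatures then converge.

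**Lemma 4.1.** *$\mathcal M$ is open and closed in the set of minimal members of $\mathcal H$.*

**Proof.** On compact sets condition (i) is open, by the Hopf lemma. On an end, the derivative $f_{y_1}$ of the graph function satisfies a linear elliptic equation with no zeroth-order term. It vanishes on $y_1=0$ and at infinity. So its sign on $y_1>0$ is determined by its sign on the boundary of the end. The other conditions are clearly open.

On a limit of members of $\mathcal M$ we have $\langle N,\partial_{y_1}\rangle\ge0$ for $y_1>0$. This field is not identically zero, since a translation-invariant hypersurface with regular ends is flat. So (i) holds.

On each end $f$ then increases with $|y|$, so $h-f$ is a positive harmonic function. Far out, $|z|^{2-m}+|z|^{3/2-m}$ is subharmonic on the end, and comparison with it gives $a>0$. Condition (ii) passes to the limit. Finally $F_2\le F_1$, and Theorem 3.1 excludes equality. $\square$

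For a minimal $M\in\mathcal H$, let $\widehat{\mathcal X}$ consist of the functions which vanish on $o$ and differ from an element of $\mathcal X$ by constants on the ends. There are two such constants, so $J:\widehat{\mathcal X}\to\mathcal Y$ has index $1$. The condition on $o$ does not reduce the range, because the Jacobi field $\langle N,X\rangle$ is nonzero there. We call $M$ *nondegenerate* if this operator is onto.

Let $C$ be the catenoid centered at $0$ with axis $e_1$ and waist radius $1$. Let $x_1=\pm h_0$ be its asymptotic hyperplanes. Near the point $e_2$ it is a graph $x_2=1+O(|z|^2)$, where $z=(x_1,y)$.

Take a small catenoid with axis $e_2$, waist radius $r$ and center $(1+rh_0)e_2$. Its inner half is a graph $x_2=1+O(r^{m-1}|z|^{2-m})$. Join the two graphs by a cutoff function on $\sqrt r\le|z|\le2\sqrt r$, and do the same at $-e_2$. This gives $C_r\in\mathcal H$. Let $p_r$ be the orbit of points with $x_1=0$ on the small waists.

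Choose two equivariant vector fields along $C_r$. The field $V_1$ equals $\pm e_1$ far out on the ends of $C$, and is cut off there. The field $V_2$ equals $\pm e_2$ on the small catenoids and on the parts of $C$ within $\frac1{10}$ of $\pm e_2$. It is cut off on $C$ within distance $\frac15$ of these points. We consider the immersions
$$X+\lambda_1V_1+\lambda_2V_2+fN,\qquad f(o)=f(p_r)=0.\tag{4.1}$$

Put $\rho=r+\operatorname{dist}(X,\{\pm e_2\})$, and define the weight
$$\omega=\begin{cases}r^{3/2}\rho^{-1/2}&\text{on the outer halves of the small catenoids,}\\ \min(\rho,\rho^{-1/2})&\text{elsewhere.}\end{cases}$$
Let $\|f\|$ be the supremum of $\omega^{-1}$ times the local $C^{2,1/2}$ norm of $f$ at scale $\rho$. Let $\|g\|'$ be the supremum of $\rho^2\omega^{-1}$ times the local $C^{0,1/2}$ norm of $g$ at scale $\rho$.

**Proposition 4.1.** *There is $\epsilon>0$ such that, for all small $r$, exactly one pair $(f,\lambda)$ with $\|f\|+|\lambda|\le\epsilon$ makes (4.1) minimal. The resulting hypersurface $M_r$ lies in $\mathcal M$, is nondegenerate, and depends continuously on $r$. As $r\to0$, we have $F_2/F_1\to0$ and $T(M_r)\to3\tau_m$.*

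**Proof.** The mean curvature of $C_r$ is bounded and is supported where $\rho\sim\sqrt r$. So $\|H\|'=O(\sqrt r)$. The geometry of $C_r$ is uniformly bounded at scale $\rho$, and $\omega\le\rho$. Hence the mean curvature of (4.1) is a smooth function of small $(f,\lambda)$, with second derivative bounded independently of $r$.

Its linearization at $0$ is $Jf+\lambda_1k_1+\lambda_2k_2$, where $k_j=J\langle V_j,N\rangle$ is computed on $C$ and is supported where $V_j$ is cut off. This operator has index zero.

*Claim:* The linearization has an inverse bounded independently of small $r$.

*Proof of claim:* Otherwise, by the Schauder estimates, there is a sequence with $r\to0$ and $\sup|f|/\omega+|\lambda|=1$ whose images tend to zero.

First pass to a limit on $C\setminus\{\pm e_2\}$. The limit $f$ tends to zero at $\pm e_2$ and at infinity. So $f+\sum\lambda_j\langle V_j,N\rangle$ extends to a bounded invariant Jacobi field on $C$. By Lemma 2.4 it is a multiple of $\langle N,X\rangle$. It vanishes on $o$, so it is zero. Evaluating at $e_2$ and at infinity gives $\lambda=0$, and then $f=0$.

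Now choose points where $|f|\ge\omega/2$, and rescale lengths by $\rho$ and $f$ by $\omega$ at those points. We obtain a nonzero limit of one of three kinds.

1) If $\rho\sim r$, the limit is an even Jacobi field on a catenoid. It is $O(|X|)$, vanishes at a point of the waist, and tends to zero on one end. Lemma 2.4 shows that it is zero.

2) If $r\ll\rho\ll1$ on a connecting annulus, the limit is an even harmonic function on $\mathbb R^m\setminus\{0\}$ which is $O(|z|)$ at $0$ and at infinity. It is linear, hence zero.

3) If the points go out along an end, the limit is a harmonic function on $\mathbb R^m\setminus\{0\}$ bounded by a multiple of $|z|^{-1/2}$. Its singularity is removable, so it is zero.

This contradiction proves the claim.

The contraction principle now gives existence and uniqueness, with $\|f\|+|\lambda|=O(\sqrt r)$. The linearization at the solution is still invertible, which gives nondegeneracy and continuity in $r$. The flux ratio tends to zero, since the small necks have radius $(1+o(1))r$.

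On the connecting annuli, $\rho|A|=O\big(\rho+(r/\rho)^{m-1}+\sqrt r\big)$. Together with (2.1) on the ends, this gives $T(M_r)\to3\tau_m$.

Condition (i) holds on compact parts of $C\setminus\{\pm e_2\}$ and of the rescaled small catenoids, by smooth convergence. The rest of $M_r$ consists of graphs, on which (i) follows from the maximum principle as in Lemma 4.1. Condition (ii) holds by construction. $\square$

We next show that this is the only way to leave $\mathcal M$ with bounded total curvature.

**Proposition 4.2.** *Let $M_i\in\mathcal M$. Suppose that $T(M_i)$ is bounded, or that $m\le6$ and the indices of the $M_i$ are bounded. Then a subsequence either converges in $\mathcal M$, or consists of hypersurfaces $M_r$ with $r\to0$.*

**Proof.** We blow up at the largest curvature and then, if necessary, at one more scale. We pass to subsequences freely.

Let $1/r_i=\max|A|$, attained at $X_i$. The pointed immersions $(M_i-X_i)/r_i$ converge to a complete non-flat hypersurface $\Sigma$. Its area ratios are at most $4$, by Lemma 2.1. By Theorem 2.1 it has $k$ regular ends, with $2\le k\le4$.

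The $O(m-1)$-orbit of $X_i$ is connected, and $|A|=1/r_i$ on it. Since the curvature of $\Sigma$ decays, this orbit has size $O(r_i)$. So $\Sigma$ is $O(m-1)$-invariant after a translation.

Cut each end of $\Sigma$ along a large invariant sphere. The corresponding spheres divide the simply connected $M_i$ into a compact *core* and $k$ *outer pieces*. In the profile, each sphere is an arc with endpoints on $\partial S$. By Lemma 2.1, every outer piece contains an end of $M_i$.

*Claim 1:* No outer piece contains exactly two ends.

*Proof of claim 1:* Suppose one does. Its arc $\sigma$ separates two adjacent punctures from the other two. So does an arc $\sigma'$ obtained by cutting the same end of $\Sigma$ farther out. Let $g$ be the reflection reversing $e_1$. By the order of the punctures, $\sigma$ meets both $g\sigma$ and $g\sigma'$. The first intersection shows that $gX_i$ is at distance $O(r_i)$ from $X_i$. But then $g\sigma'$ misses $\sigma$ if $\sigma'$ is far enough out. This proves the claim.

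Suppose $k=4$. Then Lemma 2.3 applies to each outer piece. By Lemma 2.1, no outer piece contains a distant copy of the core. So the $G$-orbit of $X_i$ has size $O(r_i)$, and $|X_i|=O(r_i)$. Therefore $M_i/r_i$ converges equivariantly, with uniformly graphical ends. Since $o$ has radius $1$, the numbers $r_i$ have a positive finite limit. By Lemma 4.1, $M_i$ converges in $\mathcal M$.

By Claim 1, the only other possibility is that $\Sigma$ is a catenoid and one outer piece contains a single end. Let $\nu'$ be the axis of that end. Conservation of flux shows that $\Sigma$ has axis $\nu'$ and that the flux of the end is comparable to $r_i^{m-1}$. Let $\nu$ be the basis vector perpendicular to $\nu'$, and let $g_0$ be the reflection reversing $\nu$.

The core and its image under $g_0$ cut off the same end. So either they meet, or one lies in the one-ended piece cut off by the other. By Lemmas 2.1 and 2.3, they are within $O(r_i)$ of each other in $M_i$. We may therefore take the core to be $g_0$-invariant, centered at a point $Y_i\in\mathbb R\nu'$.

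The reflection reversing $\nu'$ carries the core to a disjoint one. Otherwise it would induce a symmetry of $\Sigma$, and would preserve the division of the ends into one and three. Remove both cores and the two one-ended pieces. What remains is a connected $G$-invariant hypersurface $M_i'$. It has two ends, with axes $\pm\nu$, and two boundary spheres of size $O(r_i)$ around $\pm Y_i$. Let $d$ be the distance to $\{\pm Y_i\}$.

*Claim 2:* There are $X_i'\in M_i'$ and $s_i\ge r_i$ such that $(M_i'-X_i')/s_i$ converges to a catenoid with multiplicity one, smoothly away from the limits of $\pm Y_i$. Moreover, either $d(X_i')/s_i\to\infty$ or $s_i/r_i\to\infty$.

*Proof of claim 2:* Suppose that $d|A|\to0$ along every sequence of points of $M_i'$ with $d/r_i\to\infty$. Then Lemma 2.2 shows that $N$ is close to $\pm\nu$ wherever $d/r_i$ is large. But $M_i'$ contains longer and longer portions of an end of $\Sigma$, where $N$ is close to $\pm\nu'$. This is a contradiction, so one of the following two cases occurs.

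In the first case, $d|A|$ is unbounded on $M_i'$. The usual point-picking argument then gives $X_i'$ and $s_i=1/|A|(X_i')\geq r_i$ such that $d(X_i')/s_i\to\infty$ and the rescalings have a complete smooth non-flat pointed limit.

In the second case, $d|A|$ is bounded, and it is bounded below at points $X_i'$ with $d(X_i')/r_i\to\infty$. Take $s_i=d(X_i')$. The limit is non-flat and is smoothly immersed away from at most two points. It has finite total curvature, or $m\le6$ and it has finite index.

Its tangent cones at those points have smooth links. They are flat in the case of finite total curvature. In the case of finite index they are stable, and hence flat by Simons' theorem [Si]. Since $S^{m-1}$ is simply connected, the limit splits near each such point into sheets of density one. These extend smoothly by Allard's theorem.

In both cases Lemma 2.1 bounds the area ratios of the whole limit by $2$. By Theorem 2.1, its non-flat component is a catenoid, and this accounts for all the area. Allard's theorem gives the smooth convergence. This proves the claim.

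*Claim 3:* We have $\nu=e_1$, $r_i\to0$ and $\{\pm Y_i\}\to\{\pm e_2\}$. Also $M_i'\to C$ smoothly away from $\pm e_2$.

*Proof of claim 3:* Cut the catenoid of Claim 2 by a large sphere. This divides $M_i'$ into a middle piece and two outer pieces. By Lemma 2.1, each outer piece contains exactly one end, and neither contains a distant copy of the middle piece. So the $G$-orbit of $X_i'$ has size $O(s_i)$, and $M_i'/s_i$ converges to a $G$-invariant catenoid. We may now take the cutting sphere to be centered at $0$.

The reflection $g_0$ exchanges the two outer pieces, so the catenoid has axis $\nu$. The orbit $o$ and the two boundary spheres of $M_i'$ are each $g_0$-invariant, so they lie in the middle piece. Hence $d(X_i')=O(s_i)$, and Claim 2 gives $s_i/r_i\to\infty$.

The ends with axes $\pm\nu$ thus have the larger flux, and $\nu=e_1$. The normalization of $o$ shows that $s_i\sim1$ and $M_i'\to C$. Since $M_i'$ is connected, the limits of $\pm Y_i$ lie on $C\cap\mathbb Re_2$. This proves the claim.

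It remains to write $M_i$ in the form (4.1). We may assume $Y_i\to e_2$. In a small ball around $e_2$, the area ratio of $M_i'$ is close to $1$. The monotonicity inequality used for Lemma 2.1 gives the same bound in smaller balls centered near $Y_i$, provided $d/r_i$ is large at their centers.

Allard's theorem and Lemma 2.2 now give the following. For each $\delta>0$ there are $K$ and $c$ such that, for large $i$, the set $M_i'\cap\{Kr_i\le d\le c\}$ is a single graph of slope at most $\delta$ over an annulus in $e_2^\perp$. By (i), $N$ points away from the axis on both catenoids. So $N$ is close to $e_2$ on this annulus, and the annulus is attached to the inner half of the small catenoid, as in $C_r$.

For $r$ close to the waist radius of the small catenoid, choose $\lambda_1,\lambda_2$ so that $C_r$, displaced by $\lambda_1V_1+\lambda_2V_2$, has the same asymptotic hyperplanes as $M_i$. By Lemma 2.3, $\lambda\to0$. As $r$ varies, the displaced orbit $p_r$ moves transversally across the neck of $M_i$. So we can choose $r$, equal to that waist radius up to a factor $1+o(1)$, such that this orbit lies on $M_i$.

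Then $M_i$ has the form (4.1), and $\|f\|\to0$. On compact parts of $C\setminus\{\pm e_2\}$ and of the rescaled small catenoids, this follows from smooth convergence. On the ends it follows from Lemma 2.3. On the annuli, $f=o(r)$ at the inner boundary and both hypersurfaces have arbitrarily small slope, so $|f|/\rho$ is small; the derivatives are then controlled by interior estimates. By the uniqueness in Proposition 4.1, $M_i=M_r$. $\square$

## 5. Four-Ended Hypersurfaces with Large Total Curvature

**Theorem 5.1.** *Let $m\ge3$. For every $\tau>3\tau_m$ there is a 4-oid $M\in\mathcal M$ with $T(M)=\tau$. If $m\le6$, the Morse index tends to infinity along every sequence in $\mathcal M$ whose total curvature tends to infinity.*

**Proof.** The plan is as follows. If $\tau$ is omitted, then the part of $\mathcal M$ below $\tau$ is a compact set with a single ray attached. After a small perturbation of the equation, removing the ray leaves a compact 1-manifold with one boundary point.

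Suppose then that $\tau$ is omitted. The set $\mathcal M_\tau=\{M\in\mathcal M:T(M)<\tau\}$ is open and closed among the minimal members of $\mathcal H$. It contains $M_r$ for all small $r$.

By the implicit function theorem, the nondegenerate members of $\mathcal M_\tau$ form an open subset which is a 1-manifold. The path $r\mapsto M_r$ lies in one component of it. The path leaves every compact subset of $\mathcal M_\tau$ as $r\to0$, because $F_2/F_1\to0$. So this component is an interval, and the path tends to one of its ends.

Fix a point $M_*$ on the path, and let $E$ be the open ray from $M_*$ to that end. Its closure is $E\cup\{M_*\}$, and it contains $M_r$ for all sufficiently small $r$. By Proposition 4.2, the set
$$\mathcal K=\mathcal M_\tau\setminus E$$
is compact.

Let $\Phi$ be a finite-dimensional space of invariant functions in $C_c^\infty(\mathbb R^{m+1})$, and put
$$\mathcal Z=\{(M,\varphi)\in\mathcal H\times\Phi:\ H=\varphi\text{ on }M\}.$$
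Here $N$ is the normal pointing away from $0$ along $o$. By (2.1) and elliptic regularity, a neighborhood of $(M,0)$ in $\mathcal Z$ is identified with the zero set near $0$ of the smooth map
$$\widehat{\mathcal X}\times\Phi\to\mathcal Y,\qquad(f,\varphi)\mapsto H(X+fN)-\varphi(X+fN).\tag{5.1}$$
Its derivative at $0$ is $(f,\varphi)\mapsto Jf-\varphi|_M$.

*Claim:* $\Phi$ can be chosen so that this derivative is onto for every $M\in\mathcal K$.

*Proof of claim:* Each $M\in\mathcal K$ has a nonempty invariant open subset $U$ which is embedded and whose image misses the rest of $M$. Such a set can be found far out on a pair of opposite ends. By unique continuation, no nonzero element of $\ker J$ vanishes on $U$. So finitely many functions compactly supported in $U$ span a complement to the range of $J$. These extend to invariant functions on $\mathbb R^{m+1}$ which vanish on the rest of $M$. Surjectivity is an open condition and $\mathcal K$ is compact, so the claim follows.

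A neighborhood of $\mathcal K\times\{0\}$ in $\mathcal Z$ is now covered by finitely many charts (5.1). In each of them, $\mathcal Z$ is a smooth manifold of dimension $1+\dim\Phi$, and the projection to $\Phi$ is smooth.

Since $M_*$ is nondegenerate, a neighborhood of $(M_*,0)$ is a product $(-1,1)\times B$ over a ball $B\subset\Phi$. We arrange that $E$ meets it in $(0,1)\times\{0\}$. Remove $(0,\frac12)\times\frac12B$ from $\mathcal Z$. In what remains, choose a compact neighborhood $\mathcal N$ of $\mathcal K\times\{0\}$. We require that $\mathcal N$ be covered by the charts, contain no other points with $\varphi=0$, and meet the closure of the removed set only along $\{0\}\times\frac12B$.

By compactness, for small $\varphi$ the fiber $\mathcal N_\varphi$ lies in the relative interior of $\mathcal N$. By Sard's theorem we can choose such a $\varphi$ which is a regular value of the projection in every chart. Then $\mathcal N_\varphi$ is a compact 1-manifold whose boundary is the single point $(0,\varphi)$. This is impossible, so $\tau$ is attained.

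Finally, let $m\le6$ and take a sequence in $\mathcal M$ with bounded index. By Proposition 4.2, a subsequence either converges or consists of hypersurfaces $M_r$ with $r\to0$. In both cases its total curvature is bounded. This proves the last assertion. $\square$

**Remark.** For $m=2$ we have $\beta=0$, and the inequality (3.3) fails. The family of rectangles then continues through the square, which is the flux polygon of the Jorge–Meeks 4-oid.

**Remark.** By Theorem 2.1, no statement like Theorem 5.1 can hold with fewer than three ends. We do not know whether it holds with three ends, or for embedded hypersurfaces. We expect that, as $\tau\to\infty$, the hypersurfaces develop singularities modeled on the minimal cone over $S^1\times S^{m-2}$, which corresponds to the solution $w=\sqrt\beta\,|\xi|$ of (3.2). This is not proved here.
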